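\documentclass[11pt]{amsart}

\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,amsfonts}

\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cum}{\mathrm{cum}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\kk}{\widetilde\kappa}

\newtheorem{assumption}{Assumption}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]

\begin{document}

\title[Expansion of the expected Minkowski functional]{A short proof of the expansion of the expected Minkowski functional for isotropic central limit random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuriki and Matsubara expanded the Euler characteristic density of an isotropic central limit random field to second order in every dimension. This density determines the expected Minkowski functionals of the excursion sets. We give a short proof of their theorem that can be checked by hand. When the determinant in the Kac--Rice formula is written with anticommuting variables, every cumulant becomes a sum over forests, and the weight of a tree depends only on its number of vertices. The expansion then follows from four elementary Gaussian averages. The same argument shows, at all orders, that diagrams with a cycle never contribute, and that a cycle-free diagram contributes in all but finitely many dimensions.
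\end{abstract}

\maketitle

\section{Introduction}

\subsection{Minkowski functionals of weakly non-Gaussian fields}

The Minkowski functionals of a subset of $\R^n$ are $n+1$ numbers that include its volume, its surface area and its Euler characteristic, up to normalization. Cosmologists evaluate them on the excursion sets
\[
 T_x=\{t\in T \mid X(t)\ge x\},\qquad T\subset\R^n,
\]
of an observed field $X$, in order to detect small departures from Gaussianity \cite{SB97,Mat03}. A standard model for such departures is the \emph{central limit random field} of \cite{CWTG08},
\begin{equation}
\label{field}
 X_N(t)=\frac1{\sqrt N}\sum_{i=1}^N Z_{(i)}(t),
\end{equation}
where the $Z_{(i)}$ are independent copies of an isotropic field $Z$. Under regularity conditions, the expected Minkowski functionals of $T_x$ are known linear combinations of the \emph{Euler characteristic densities} $\Xi_{j,N}(x)$, $0\le j\le n$; see \cite[Section 1.2]{KM23}. The problem is therefore to expand $\Xi_{n,N}(x)$ in powers of $N^{-1/2}$.

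The Gaussian term is classical \cite{Tom86,AT07}. The first correction was found for $n\le3$ in \cite{Mat03}, and the second for $n=2$ in \cite{Mat10}. Formal Gram--Charlier series for $n=2,3$ are given in \cite{PGP09}, and a saddlepoint approximation is given in \cite{CWTG08}. Kuriki and Matsubara \cite{KM23} obtained both corrections for every $n$, with a uniform remainder. They also proved that derivatives of the correlation functions whose diagrams contain a cycle drop out, and conjectured that cycles characterize what the Minkowski functionals cannot detect.

\subsection{Scope of this paper}

We know of two derivations of the second-order formula in general dimension. The proof in \cite{KM23} lists the joint cumulants of the field, its gradient and its Hessian in a basis of invariant polynomials. It then applies an identity for Hermite polynomials, proved by counting permutations, and assembles the terms by computer algebra. The companion paper \cite{MK21} parametrizes the cumulant tensors one at a time, relates them by integration by parts, and applies the same Hermite identity.

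The proof given here needs no list of cumulant tensors, no such identity and no computer. We replace the matrix parameter $\Theta$ dual to the Hessian by a matrix of exterior forms \emph{before} computing any cumulant. This matrix satisfies
\[
 \Theta^2=-\tfrac12\tr(\Theta)\,\Theta,
\]
and this relation lets us evaluate all diagrams of all orders at once (Lemma \ref{lem:graph}). The only substantial result that we quote is the classical local Edgeworth expansion for sums of independent random vectors.

Several ingredients are borrowed. Writing a determinant with anticommuting variables is a standard device \cite{Ber66}. It has been used to count critical points with signs at least since \cite{PS79}; see \cite{KD24} for a recent application to mean Euler characteristics, and \cite{TA03} for exterior algebra in the Gaussian case. Forest expansions are a familiar product of such variables \cite{BI03,CSS07}. The diagrams, the cancellation along a cycle, and the way the remainder is estimated come from \cite{KM23}. The relation for $\Theta^2$ is a matrix form of the rule for traces contained in \cite[Lemma 5.3]{KM23} and \cite[(51)]{MK21}. What we have not found elsewhere is the formula \eqref{W} for the weight of a tree and the proof built on it. References to \cite{KM23} and \cite{MK21} follow the numbering of the arXiv versions.

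Section \ref{sec:prelim} fixes the setting, and Section \ref{sec:main} states the results. Section \ref{sec:chi} checks them on the chi-square field. The proofs are in Section \ref{sec:proofs}, and the Appendix justifies the differentiation of cumulants.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Euler characteristic density}

Let $Z$ be a random field on $\R^n$, $n\ge1$, with mean zero, variance one and almost surely $C^2$ paths. We assume that its finite-dimensional distributions are invariant under translations and orthogonal transformations. The vector
\[
 J_N=\bigl(X_N(0),\nabla X_N(0),\nabla^2X_N(0)\bigr)\in\R\times\R^n\times\Sym(n)
\]
has dimension $d=\binom{n+2}2$. Write $p_N(x,V,A)$ for its density, choosing the continuous version when there is one. The Euler characteristic density is the Kac--Rice integral
\begin{equation}
\label{Xi}
 \Xi_{n,N}(x)=\int_x^\infty\int_{\Sym(n)}\det(-A)\,p_N(x',0,A)\,\dd A\,\dd x'.
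\end{equation}
This is the quantity expanded in \cite{KM23}, where $A$ is shifted by a multiple of $x'I_n$. Its geometric meaning is explained in \cite[Chapter 11]{AT07}.

Let $\phi$ be the standard normal density. The Hermite polynomials are defined by $H_a\phi=(-\dd/\dd x)^a\phi$, and we put $H_{-1}(x)\phi(x)=\int_x^\infty\phi$. Thus, for $a\ge0$,
\begin{equation}
\label{hermite}
 \int_\R e^{sx}H_a(x)\phi(x)\,\dd x=s^ae^{s^2/2},\qquad
 \int_x^\infty H_a\phi=H_{a-1}(x)\phi(x).
\end{equation}
We write $(n)_j=n(n-1)\cdots(n-j+1)$. Throughout, a term with coefficient zero is omitted, even if it carries a negative index or exponent.

\subsection{Edgeworth expansion}

For $s\in\R$, $\tau\in\R^n$ and $\Theta=(\theta_{ij})\in\Sym(n)$, define
\[
 Lf=s f(0)+\ii\,\tau^\top\nabla f(0)-\tr\bigl(\Theta\nabla^2f(0)\bigr),\qquad
 K_k=\frac1{k!}\,\cum(\underbrace{LZ,\ldots,LZ}_{k}),
\]
where $\ii=\sqrt{-1}$ and $\cum$ is the joint cumulant. Each $K_k$ is a polynomial in $(s,\tau,\Theta)$. Let $Q_j$ be the coefficient of $\varepsilon^j$ in $\exp(\varepsilon K_3+\varepsilon^2K_4+\cdots)$, so that
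\[
 Q_0=1,\qquad Q_1=K_3,\qquad Q_2=K_4+\tfrac12K_3^2.
\]
If some $J_N$ has a density, then the covariance matrix of $J_1$ is nonsingular. The $j$th Edgeworth term $\widehat p_j$ is then the product of a polynomial and a Gaussian density that is determined by
\begin{equation}
\label{transform}
 \int e^{sx+\ii\tau^\top V-\tr(\Theta A)}\,\widehat p_j(x,V,A)\,\dd x\,\dd V\,\dd A=e^{K_2}Q_j.
\end{equation}
The following is the local Edgeworth theorem, applied to the normalized sum $J_N$.

\begin{proposition}[{\cite[Theorems 19.1 and 19.2]{BR10}}]
\label{prop:BR}
Suppose that $J_N$ has a bounded density for some $N$, and that $\E\Vert J_1\Vert^\mu<\infty$ for an integer $\mu\ge3$. Then $J_N$ has a continuous density for all large $N$, and
\[
 \sup_{y\in\R^d}\,(1+\Vert y\Vert^\mu)\,\Bigl|p_N(y)-\sum_{j=0}^{\mu-2}N^{-j/2}\,\widehat p_j(y)\Bigr|=o\bigl(N^{-(\mu-2)/2}\bigr).
\]
\end{proposition}

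\section{Main results}
\label{sec:main}

\subsection{Isotropic cumulants and their derivatives}

By isotropy, the $k$-point correlation function has the form
\[
 \cum(Z(t_1),\ldots,Z(t_k))=\kappa^{(k)}\bigl((x_{ab})_{a<b}\bigr),\qquad x_{ab}=\tfrac12\Vert t_a-t_b\Vert^2.
\]
We take $\kappa^{(k)}$ to be invariant under relabeling of the $k$ points, as we may by averaging. A monomial in the $x_{ab}$ corresponds to a graph $G$ on $\{1,\ldots,k\}$ with no self-loops and with $n_{ab}\ge0$ edges between $a$ and $b$. Let $|G|=\sum n_{ab}$, and let $\kappa^{(k)}_G$ be the derivative $\prod(\partial/\partial x_{ab})^{n_{ab}}\kappa^{(k)}$ at the origin. The Taylor polynomial of order $k$ is
\begin{equation}
\label{taylor}
 P_k=\sum_{|G|\le k}\kappa^{(k)}_G\prod_{a<b}\frac{x_{ab}^{n_{ab}}}{n_{ab}!}.
\end{equation}
A double edge counts as a cycle. A graph without cycles is a \emph{forest}, and an isolated vertex is a tree of size one. Table \ref{tab} lists the forests with $k\le4$ and at least one edge if $k=2$, in the notation of \cite{KM23}.

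\begin{table}[ht]
\caption{Forests and the corresponding derivatives $\kappa^{(k)}_F$.}
\label{tab}
\begin{center}
\begin{tabular}{cllcc}
\hline
$k$ & edges & tree sizes & labeled copies & derivative\\
\hline
2 & $12$ & $2$ & 1 & $-\gamma$\\
\hline
3 & none & $1,1,1$ & 1 & $\kappa_0$\\
  & $12$ & $2,1$ & 3 & $\kappa_1$\\
  & $12,13$ & $3$ & 3 & $\kappa_{11}$\\
\hline
4 & none & $1,1,1,1$ & 1 & $\kk_0$\\
  & $12$ & $2,1,1$ & 6 & $\kk_1$\\
  & $12,13$ & $3,1$ & 12 & $\kk_{11}^{a}$\\
  & $12,34$ & $2,2$ & 3 & $\kk_{11}^{aa}$\\
  & $12,13,14$ & $4$ & 4 & $\kk_{111}^{d}$\\
  & $12,13,24$ & $4$ & 12 & $\kk_{111}^{a}$\\
\hline
\end{tabular}
\end{center}
\end{table}

\subsection{Asymptotic expansion of the Euler characteristic density}

Fix an integer $r\ge3$.

\begin{assumption}
\label{ass}
{\rm(i)} For $2\le k\le r$, $\kappa^{(k)}=P_k+o\bigl(\max x_{ab}^k\bigr)$ at the origin, and $\gamma>0$.

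{\rm(ii)} $J_N$ has a bounded density for some $N$, and $J_1$ has a finite moment of order $\max(r,d+1)$.
\end{assumption}

Since $d+1\ge4$, for $r=4$ this asks no more than \cite[Assumption 3.1]{KM23}. Smoothness is expressed there through derivatives of order $2k$, either in the $x_{ab}$ or in the points $t_a$. The Appendix shows that the second form is covered as well.

\begin{theorem}[{Kuriki and Matsubara \cite[Theorem 3.1]{KM23}}]
\label{thm:main}
Let Assumption \ref{ass} hold with $r=4$. Then, uniformly in $x\in\R$ as $N\to\infty$,
\[
 \Xi_{n,N}(x)=\Bigl(\frac\gamma{2\pi}\Bigr)^{n/2}\phi(x)
 \Bigl(H_{n-1}(x)+\frac{\Delta_{1,n}(x)}{\sqrt N}+\frac{\Delta_{2,n}(x)}N\Bigr)+o(N^{-1}),
\]
where
\begin{align*}
 \Delta_{1,n}={}&\tfrac12\gamma^{-2}\kappa_{11}(n)_2H_{n-2}-\tfrac12\gamma^{-1}\kappa_1nH_n+\tfrac16\kappa_0H_{n+2},\\[1ex]
 \Delta_{2,n}={}&\Bigl(-\tfrac16\gamma^{-3}(3\kk_{111}^a+\kk_{111}^d)+\tfrac18\gamma^{-4}\kappa_{11}^2(n-7)\Bigr)(n)_3H_{n-3}\\
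 &+\Bigl(\tfrac18\gamma^{-2}\bigl(\kk_{11}^{aa}(n-2)+4\kk_{11}^a(n-1)\bigr)-\tfrac14\gamma^{-3}\kappa_1\kappa_{11}(n-1)(n-4)\Bigr)nH_{n-1}\\
 &+\Bigl(-\tfrac14\gamma^{-1}\kk_1+\tfrac1{24}\gamma^{-2}\bigl(3\kappa_1^2(n-2)+2\kappa_0\kappa_{11}(n-1)\bigr)\Bigr)nH_{n+1}\\
 &+\Bigl(\tfrac1{24}\kk_0-\tfrac1{12}\gamma^{-1}\kappa_0\kappa_1n\Bigr)H_{n+3}+\tfrac1{72}\kappa_0^2H_{n+5}.
\end{align*}
\end{theorem}

The arXiv version of \cite{KM23} prints $\frac1{24}\kappa_0$ in place of $\frac1{24}\kk_0$ in the last line. This is a misprint, as Section \ref{sec:chi} confirms.

The proof works at every order and gives the following. Part (i) contains \cite[Theorem 3.2]{KM23}. Part (ii) is a converse, and gives a precise form of the conjecture made there.

\begin{theorem}
\label{thm:forest}
Under Assumption \ref{ass}, there are functions $\Delta_{j,n}$ such that, uniformly in $x$,
\begin{equation}
\label{allorders}
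 \Xi_{n,N}(x)=\Bigl(\frac\gamma{2\pi}\Bigr)^{n/2}\phi(x)\sum_{j=0}^{r-2}N^{-j/2}\Delta_{j,n}(x)+o\bigl(N^{-(r-2)/2}\bigr).
\end{equation}
They have the following properties.

{\rm(i)} $\Delta_{j,n}$ depends on the field only through $\gamma$ and the sums $\sum_F\kappa_F^{(k)}$, $3\le k\le j+2$, where $F$ runs over the forests with a prescribed list of tree sizes. In particular, no derivative whose graph has a cycle occurs.

{\rm(ii)} A forest $F$ on $\{1,\ldots,k\}$, $3\le k\le r$, contributes to $\Delta_{k-2,n}$ the term
\[
 \frac1{k!}\,(-\gamma)^{-|F|}\,\kappa_F^{(k)}\,c_F(n)\,H_{n+k-2|F|-1},
\]
where $c_F$ is a monic polynomial of degree $|F|$ that depends only on the tree sizes. Hence $\kappa_F^{(k)}$ occurs in all but at most $|F|$ dimensions $n$.
\end{theorem}

\section{Chi-square random field}
\label{sec:chi}

This section is a check and is not used in the proofs. Let $Z=(Y^2-1)/\sqrt2$, where $Y$ is a smooth isotropic Gaussian field with mean zero and variance one, scaled so that $\gamma=1$. By \cite[Section 4]{KM23},
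\begin{gather*}
 (\kappa_0,\kappa_1,\kappa_{11})=\bigl(2\sqrt2,\,-\sqrt2,\,1/\sqrt2\bigr),\\
 (\kk_0,\kk_1,\kk_{11}^a,\kk_{11}^{aa},\kk_{111}^d,\kk_{111}^a)=\bigl(12,\,-4,\,1,\,2,\,0,\,-\tfrac12\bigr).
\end{gather*}
Theorem \ref{thm:main} gives
\begin{align*}
 \Delta_{2,n}={}&\tfrac1{16}(n)_4H_{n-3}+\tfrac14n^2(n-2)H_{n-1}+\tfrac1{12}n(5n+4)H_{n+1}\\
 &+\tfrac16(2n+3)H_{n+3}+\tfrac19H_{n+5}.
\end{align*}
This agrees with the expansion of Worsley's exact formula \cite{Wor94} carried out in \cite[Proposition 4.1]{KM23}. The constant $\frac12$ in the coefficient of $H_{n+3}$ is $\frac1{24}\kk_0$, and differs from $\frac1{24}\kappa_0$.

\section{Proofs of the main results}
\label{sec:proofs}

Replacing $Z(t)$ by $Z(t/\sqrt\gamma)$ multiplies $\Xi_{n,N}$ by $\gamma^{-n/2}$ and $\kappa_G^{(k)}$ by $\gamma^{-|G|}$. We therefore assume that $\gamma=1$.

\subsection{Anticommuting parameters}

Consider the complex exterior algebra with generators $\xi_1,\eta_1,\ldots,\xi_n,\eta_n$. Its even elements are central. Let $\tp(\omega)$ be the coefficient of $\xi_1\eta_1\cdots\xi_n\eta_n$ in an element $\omega$. From now on, $s$ and $\tau$ remain real, while $\Theta$ is the symmetric matrix with the commuting nilpotent entries
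\[
 \theta_{ij}=\tfrac12(\xi_i\eta_j+\xi_j\eta_i).
\]
Put
\[
 u=\tr(\Theta),\qquad q=\Vert\tau\Vert^2,\qquad w=\tau^\top\Theta\tau.
\]

\begin{lemma}
\label{lem:algebra}
For every $A\in\Sym(n)$ and $j\ge0$,
\[
 \tp\bigl(e^{\tr(\Theta A)}\bigr)=\det A,\qquad
 \tp(u^je^{su})=(n)_js^{n-j},\qquad
 \Theta^2=-\tfrac12u\Theta,\qquad w^2=0.
\]
\end{lemma}

\begin{proof}
We have $e^{\tr(\Theta A)}=\prod_i\bigl(1+\xi_i(A\eta)_i\bigr)$, whose part of top degree is $\prod_i\xi_i(A\eta)_i=\det A\prod_i\xi_i\eta_i$. Taking $A=sI_n$ and differentiating $j$ times in $s$ gives the second identity. Next,
\[
 4(\Theta^2)_{ik}=\sum_j(\xi_i\eta_j+\xi_j\eta_i)(\xi_j\eta_k+\xi_k\eta_j)=-u\,\xi_i\eta_k-u\,\xi_k\eta_i=-2u\,\theta_{ik},
\]
because the two products that repeat $\xi_j$ or $\eta_j$ vanish. Finally, $w=(\tau^\top\xi)(\tau^\top\eta)$ is a product of two elements of degree one, so $w^2=0$.
\end{proof}

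\subsection{Isotropic cumulants as sums over forests}

Let $L_a$ denote $L$ acting on the variable $t_a$. Cumulants of derivatives are derivatives of cumulants, so that
\begin{equation}
\label{KL}
 K_k=\frac1{k!}\,L_1\cdots L_kP_k\qquad(2\le k\le r);
\end{equation}
see Lemma \ref{lem:diff}. The next lemma evaluates every monomial of $P_k$.

\begin{lemma}
\label{lem:graph}
Let $G$ be a connected graph on $\{1,\ldots,m\}$. Then $L_1\cdots L_m\prod_{ab\in G}(-x_{ab})$ is zero if $G$ has a cycle. If $G$ is a tree, it equals
\begin{equation}
\label{W}
 W_m=m\,s\,u^{m-1}-(m-1)\,q\,u^{m-2}+(m-1)(m-2)\,w\,u^{m-3}.
\end{equation}
\end{lemma}

\begin{proof}
Substitute $-x_{ab}=t_a^\top t_b-\frac12\Vert t_a\Vert^2-\frac12\Vert t_b\Vert^2$ and multiply out. According to the summand chosen, a term marks the edge $ab$ as a \emph{link}, as an \emph{arrow} to $a$, or as an arrow to $b$.

The functional $L$ sends $1$, $t^i$ and $t^it^j$ to $s$, $\ii\tau_i$ and $-2\theta_{ij}$, and it kills monomials of higher degree. So a term survives only if it has degree at most two in each $t_a$. In such a term, the head of an arrow meets no link and no second arrowhead, and it contributes $L(-\frac12\Vert t\Vert^2)=u$. On the remaining vertices, the links form disjoint paths and cycles; a single vertex counts as a path. Lemma \ref{lem:algebra} gives $(-2\Theta)^\ell=-2u^{\ell-1}\Theta$ for $\ell\ge1$. Hence a path of $\ell$ links contributes
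\[
 s\quad(\ell=0),\qquad -q\quad(\ell=1),\qquad -\tau^\top(-2\Theta)^{\ell-1}\tau=2wu^{\ell-2}\quad(\ell\ge2),
\]
and a cycle of $\ell$ links contributes $\tr\bigl((-2\Theta)^\ell\bigr)=-2u^\ell$.

Let $G$ be a tree. If there are $p$ arrows, the remaining $m-p$ vertices carry $m-p-1$ links, so they form a single path. Conversely, each path in $G$ arises from exactly one surviving term. Indeed, every vertex off the path must be the head of an arrow, and removing leaves one by one shows that all edges off the path point away from it. There are $m$ paths of length zero, $m-1$ of length one, and $\binom m2-(m-1)=\binom{m-1}2$ longer ones. Their terms are $su^{m-1}$, $-qu^{m-2}$ and $2wu^{m-3}$, respectively. This gives \eqref{W}.

Let $G$ have a cycle, so that $|G|\ge m$. Every term has total degree $2|G|$. Thus a term can survive only if $|G|=m$ and its degree in each $t_a$ is exactly two. Then $G$ has exactly one cycle, and no path occurs. Removing leaves shows again that the edges off the cycle point away from it. The cycle consists either of links, which gives $-2u^m$, or of arrows running in one of its two directions, which gives $2u^m$. The sum is zero.
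\end{proof}

The functional $L_1\cdots L_k$ factorizes over the components of a graph. So \eqref{taylor}, \eqref{KL} and Lemma \ref{lem:graph} give
\begin{equation}
\label{forest}
 K_k=\frac1{k!}\sum_F(-1)^{|F|}\,\kappa_F^{(k)}\,W_{m_1}\cdots W_{m_c},
\end{equation}
where $F$ runs over the forests on $\{1,\ldots,k\}$ and $m_1,\ldots,m_c$ are the tree sizes of $F$. Here
\[
 W_1=s,\qquad W_2=2su-q,\qquad W_3=3su^2-2qu+2w.
\]
Reading off Table \ref{tab}, we obtain
\begin{equation}
\label{K234}
\begin{aligned}
 K_2&=\tfrac12(s^2+W_2)=\tfrac12s^2+su-\tfrac12q,\\
 K_3&=\tfrac16\kappa_0s^3-\tfrac12\kappa_1sW_2+\tfrac12\kappa_{11}W_3,\\
 K_4&=\tfrac1{24}\kk_0s^4-\tfrac14\kk_1s^2W_2+\tfrac12\kk_{11}^asW_3+\tfrac18\kk_{11}^{aa}W_2^2-\tfrac16(3\kk_{111}^a+\kk_{111}^d)W_4.
\end{aligned}
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}

Steps 1 and 2 hold for every $r$.

\subsubsection*{Step 1. The remainder}
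Apply Proposition \ref{prop:BR} with $\mu=\max(r,d+1)$. The terms with $j>r-2$ decay rapidly in $y$ and can be absorbed in the error. Hence, uniformly in $y$,
\[
 \Bigl|p_N(y)-\sum_{j=0}^{r-2}N^{-j/2}\,\widehat p_j(y)\Bigr|\le\frac{o(N^{-(r-2)/2})}{1+\Vert y\Vert^{d+1}}.
\]
We have $|\det A|\le C\Vert y\Vert^n$, and $\Vert y\Vert^n/(1+\Vert y\Vert^{d+1})$ is integrable over the $(d-n)$-dimensional subspace $V=0$. Therefore, uniformly in $x$,
\begin{equation}
\label{step1}
 \Xi_{n,N}(x)=\sum_{j=0}^{r-2}N^{-j/2}\int_x^\infty g_j(x')\,\dd x'+o\bigl(N^{-(r-2)/2}\bigr),
\end{equation}
where $g_j(x)=\int\det(-A)\,\widehat p_j(x,0,A)\,\dd A$.

\subsubsection*{Step 2. The Laplace transform of $g_j$}
The two sides of \eqref{transform} have the same power series in the entries of $\Theta$. So the identity remains true for our nilpotent $\Theta$. Apply $\tp$, which turns $e^{-\tr(\Theta A)}$ into $\det(-A)$, and invert the Fourier transform in $\tau$ at $V=0$. All functions involved are polynomials times Gaussians, so this is legitimate. With $K_2$ from \eqref{K234}, we get
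\[
 \int_\R e^{sx}g_j(x)\,\dd x=\frac1{(2\pi)^n}\int_{\R^n}\tp\bigl(e^{s^2/2+su-q/2}Q_j\bigr)\,\dd\tau
 =\frac{e^{s^2/2}}{(2\pi)^{n/2}}\,\langle Q_j\rangle.
\]
Here
\[
 \langle Q\rangle=\tp\bigl(e^{su}\,\E Q\bigr),\qquad \tau\sim\mathcal N_n(0,I_n),
\]
is a polynomial in $s$. By \eqref{hermite} and the uniqueness of Laplace transforms, \eqref{step1} is the expansion \eqref{allorders}, and
\begin{equation}
\label{rule}
 \Delta_{j,n}\ \text{ is obtained from }\ \langle Q_j\rangle\ \text{ by the substitution }\ s^a\mapsto H_{a-1}.
\end{equation}
In particular, $\langle1\rangle=s^n$ gives $\Delta_{0,n}=H_{n-1}$.

\subsubsection*{Step 3. Four averages}
We have $w^2=0$ and
\[
 \E q=n,\qquad \E q^2=n(n+2),\qquad \E w=u,\qquad \E[qw]=(n+2)u.
\]
Consequently,
\begin{align*}
 \E W_m&=msu^{m-1}-(m-1)(n-m+2)u^{m-2},\\
 \E[W_2^2]&=4s^2u^2-4nsu+n(n+2),\\
 \E[W_2W_3]&=6s^2u^3-(7n-4)su^2+2(n-1)(n+2)u,\\
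 \E[W_3^2]&=9s^2u^4-12(n-1)su^3+4(n-2)(n+2)u^2.
\end{align*}
By Lemma \ref{lem:algebra}, it remains to replace $u^j$ by $(n)_js^{n-j}$:
\begin{alignat*}{2}
 \langle W_m\rangle&=(n)_{m-1}\{m-(m-1)\}s^{n-m+2}&&=(n)_{m-1}s^{n-m+2},\\
 \langle W_2^2\rangle&=n\{4(n-1)-4n+(n+2)\}s^n&&=n(n-2)s^n,\\
 \langle W_2W_3\rangle&=(n)_2\{6(n-2)-(7n-4)+2(n+2)\}s^{n-1}&&=(n)_2(n-4)s^{n-1},\\
 \langle W_3^2\rangle&=(n)_3\{9(n-3)-12(n-1)+4(n+2)\}s^{n-2}&&=(n)_3(n-7)s^{n-2}.
\end{alignat*}

\subsubsection*{Step 4. Collecting the terms}
Inserting these values in \eqref{K234} gives
\begin{align*}
 \langle K_3\rangle={}&\tfrac16\kappa_0s^{n+3}-\tfrac12\kappa_1ns^{n+1}+\tfrac12\kappa_{11}(n)_2s^{n-1},\\[1ex]
 \langle K_4\rangle={}&\tfrac1{24}\kk_0s^{n+4}-\tfrac14\kk_1ns^{n+2}+\bigl(\tfrac12\kk_{11}^a(n)_2+\tfrac18\kk_{11}^{aa}n(n-2)\bigr)s^n\\
 &-\tfrac16(3\kk_{111}^a+\kk_{111}^d)(n)_3s^{n-2},\\[1ex]
 \tfrac12\langle K_3^2\rangle={}&\tfrac1{72}\kappa_0^2s^{n+6}-\tfrac1{12}\kappa_0\kappa_1ns^{n+4}
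 +\bigl(\tfrac1{12}\kappa_0\kappa_{11}(n)_2+\tfrac18\kappa_1^2n(n-2)\bigr)s^{n+2}\\
 &-\tfrac14\kappa_1\kappa_{11}(n)_2(n-4)s^n+\tfrac18\kappa_{11}^2(n)_3(n-7)s^{n-2}.
\end{align*}
Under \eqref{rule}, the first expression becomes $\Delta_{1,n}$, and the sum of the other two becomes $\Delta_{2,n}$. \qed

\subsection{Detectable non-Gaussianity and proof of Theorem \ref{thm:forest}}

The expansion \eqref{allorders} was proved in Steps 1 and 2. Since $Q_j$ is a polynomial in $K_3,\ldots,K_{j+2}$, part (i) follows from \eqref{forest} and \eqref{rule}.

For (ii), note that $Q_{k-2}$ is $K_k$ plus a polynomial in the lower cumulants. So the forest $F$ enters only through $\frac1{k!}(-1)^{|F|}\kappa_F^{(k)}\langle W_{m_1}\cdots W_{m_c}\rangle$. By rotational symmetry,
\[
 \E q^a=n(n+2)\cdots(n+2a-2),\qquad \E[q^aw]=\frac un\,\E q^{a+1}.
\]
For $b\in\{0,1\}$, it follows that $\langle q^aw^bu^j\rangle$ is $s^{n-b-j}$ times a monic polynomial in $n$ of degree $a+b+j$. Each term of $W_m$ therefore shifts the exponent of $s$ by $2-m$. The first two terms of $W_m$ raise the degree in $n$ by $m-1$, and their coefficients add up to $1$. The third raises it by only $m-2$. Since $\sum(m_i-1)=|F|$ and $\sum(2-m_i)=k-2|F|$, we obtain
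\[
 \langle W_{m_1}\cdots W_{m_c}\rangle=c_F(n)\,s^{n+k-2|F|}
\]
with $c_F$ monic of degree $|F|$. Now apply \eqref{rule}. \qed

\appendix

\section{Regularity conditions}

The following lemma proves \eqref{KL} by multilinearity. For real $\Theta$, \eqref{KL} is an identity between polynomials, so it also holds for the nilpotent $\Theta$.

\begin{lemma}
\label{lem:diff}
Under Assumption \ref{ass}, for $2\le k\le r$ and multi-indices with $|\alpha_a|\le2$,
\begin{equation}
\label{diff}
 \cum\bigl(\partial^{\alpha_1}Z(0),\ldots,\partial^{\alpha_k}Z(0)\bigr)
 =\partial_{t_1}^{\alpha_1}\cdots\partial_{t_k}^{\alpha_k}P_k\Big|_{t_1=\cdots=t_k=0}.
\end{equation}
\end{lemma}

\begin{proof}
The forward difference quotient of step $h$ that approximates $\partial^\alpha Z(0)$ is an average of $\partial^\alpha Z(t)$ over points with $\Vert t\Vert\le2h$. It converges to $\partial^\alpha Z(0)$ almost surely. By stationarity and Minkowski's inequality, its $k$th absolute moment is at most that of the limit. By Fatou's lemma these moments converge, and hence the quotient converges in $k$th mean. So the left side of \eqref{diff} is the limit of a difference quotient of $\cum(Z(t_1),\ldots,Z(t_k))$ of total order at most $2k$. This function differs from $P_k$ by $o(\max\Vert t_a\Vert^{2k})$, which does not affect the limit.
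\end{proof}

The Taylor expansion in Assumption \ref{ass} (i) is used only through \eqref{diff}, and it serves only to name the coefficients. Indeed, some polynomial $P_k$ in the $x_{ab}$ satisfies \eqref{diff} under (ii) alone. To see this, convolve $Z$ with a smooth radial probability density supported in the ball of radius $\varepsilon$. The new field is isotropic and has smooth correlation functions. Their Taylor polynomials of degree $2k$ in the $t_a$ are invariant under rigid motions. They are therefore polynomials in the $x_{ab}$, by the first fundamental theorem for the orthogonal group \cite{Wey39}, which says that an invariant polynomial in several vectors is a polynomial in their inner products. Thus \eqref{diff} can be solved for the smoothed field. As $\varepsilon\to0$, its left side converges to that for $Z$, by the averaging argument above. The possible right sides form a finite-dimensional linear space, which is closed, so \eqref{diff} can be solved for $Z$.

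Consequently, if differentiability is assumed only in the points $t_a$, both theorems hold with the $\kappa_G^{(k)}$ read off from this polynomial by \eqref{taylor}.

\begin{thebibliography}{CWTG08}

\bibitem[AT07]{AT07}
R.~J. Adler and J.~E. Taylor, \emph{Random Fields and Geometry}, Springer, 2007.

\bibitem[Ber66]{Ber66}
F.~A. Berezin, \emph{The Method of Second Quantization}, Academic Press, 1966.

\bibitem[BI03]{BI03}
D.~C. Brydges and J.~Z. Imbrie, \emph{Branched polymers and dimensional reduction}, Ann. of Math. \textbf{158} (2003), 1019--1039.

\bibitem[BR10]{BR10}
R.~N. Bhattacharya and R.~Ranga Rao, \emph{Normal Approximation and Asymptotic Expansions}, SIAM, 2010.

\bibitem[CSS07]{CSS07}
S.~Caracciolo, A.~D. Sokal, and A.~Sportiello, \emph{Grassmann integral representation for spanning hyperforests}, J. Phys. A \textbf{40} (2007), 13799; arXiv:0706.1509.

\bibitem[CWTG08]{CWTG08}
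N.~Chamandy, K.~J. Worsley, J.~Taylor, and F.~Gosselin, \emph{Tilted Euler characteristic densities for central limit random fields, with application to ``bubbles''}, Ann. Statist. \textbf{36} (2008), 2471--2507.

\bibitem[KD24]{KD24}
J.~Kent-Dobias, \emph{On the topology of solutions to random continuous constraint satisfaction problems}, arXiv:2409.12781, 2024.

\bibitem[KM23]{KM23}
S.~Kuriki and T.~Matsubara, \emph{Asymptotic expansion of the expected Minkowski functional for isotropic central limit random fields}, Adv. in Appl. Probab. \textbf{55} (2023); arXiv:2011.04953.

\bibitem[Mat03]{Mat03}
T.~Matsubara, \emph{Statistics of smoothed cosmic fields in perturbation theory. I}, Astrophys. J. \textbf{584} (2003), 1--33.

\bibitem[Mat10]{Mat10}
T.~Matsubara, \emph{Analytic Minkowski functionals of the cosmic microwave background: second-order non-Gaussianity with bispectrum and trispectrum}, Phys. Rev. D \textbf{81} (2010), 083505.

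\bibitem[MK21]{MK21}
T.~Matsubara and S.~Kuriki, \emph{Weakly non-Gaussian formula for the Minkowski functionals in general dimensions}, Phys. Rev. D \textbf{104} (2021), 103522; arXiv:2011.04954.

\bibitem[PGP09]{PGP09}
D.~Pogosyan, C.~Gay, and C.~Pichon, \emph{The invariant joint distribution of a stationary random field and its derivatives: Euler characteristic and critical point counts in 2 and 3D}, arXiv:0907.1437, 2009.

\bibitem[PS79]{PS79}
G.~Parisi and N.~Sourlas, \emph{Random magnetic fields, supersymmetry, and negative dimensions}, Phys. Rev. Lett. \textbf{43} (1979), 744--745.

\bibitem[SB97]{SB97}
J.~Schmalzing and T.~Buchert, \emph{Beyond genus statistics: a unifying approach to the morphology of cosmic structure}, Astrophys. J. \textbf{482} (1997), L1--L4.

\bibitem[TA03]{TA03}
J.~E. Taylor and R.~J. Adler, \emph{Euler characteristics for Gaussian fields on manifolds}, Ann. Probab. \textbf{31} (2003), 533--563.

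\bibitem[Tom86]{Tom86}
H.~Tomita, \emph{Curvature invariants of random interface generated by Gaussian fields}, Progr. Theoret. Phys. \textbf{76} (1986), 952--955.

\bibitem[Wey39]{Wey39}
H.~Weyl, \emph{The Classical Groups}, Princeton University Press, 1939.

\bibitem[Wor94]{Wor94}
K.~J. Worsley, \emph{Local maxima and the expected Euler characteristic of excursion sets of $\chi^2$, $F$ and $t$ fields}, Adv. in Appl. Probab. \textbf{26} (1994), 13--42.

\end{thebibliography}

\end{document}
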